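\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quotients of $q$-binomial coefficients]{Quotients of $q$-binomial coefficients: a proof of the Gatzweiler--Krattenthaler positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatzweiler and Krattenthaler conjectured that whenever ${n \brack k}_q/{n \brack \ell}_q$ is a polynomial, its coefficients are non-negative. We prove this, together with the same statement for every quotient $(q^v;q^r)_m/(q^u;q^r)_m$. First we reduce the problem to an inequality for additive semigroups, which makes the quotient the Hilbert series of a complete intersection. Then we establish the inequality by a shift-and-exchange argument, analogous to the one used by Butler and by Dousse and Kim for $q$-log concavity. As an application, we determine when an isolated quasihomogeneous singularity with weights in arithmetic progression exists. We end with some cases of a more general conjecture of Stanton.
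\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_m:=\prod_{j=0}^{m-1}(1-aq^j)$. For $0\le k\le n$, the $q$-binomial coefficient
\[
{n \brack k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}
\]
counts by size the partitions with at most $k$ parts, each at most $n-k$. Butler \cite{Butler} compared the entries in a row of the $q$-Pascal triangle by means of an injection on pairs of such partitions. Dousse and Kim \cite{DK} extended her injection to overpartitions.

Here we compare two entries of a row by dividing one by the other. Gatzweiler and Krattenthaler \cite{GK} conjectured that if
\[
{n \brack k}_q\Big/{n \brack \ell}_q
\]
is a polynomial, then it has non-negative coefficients. They proved this for some special families, and they observed that it is contained in an older conjecture of Stanton \cite{Stanton}. To our knowledge, the general case has remained open.

The case $\ell=1$ is the positivity of the rational $q$-Catalan numbers, for which see Haiman \cite{Haiman} and Andrews \cite{Andrews}. Andrews' argument uses the unimodality of ${n \brack k}_q$ to divide by a single factor $1-q^d$. Unimodality is usually lost in that division, so the argument cannot simply be repeated. The same obstacle is discussed for a related quotient in \cite{MY}.

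Our main result allows any number of factors, with exponents in any arithmetic progression.

\begin{theorem}\label{main}
Let $u,v,r,m$ be positive integers, and suppose that
\begin{equation}\label{quot}
P(q)=\frac{(q^v;q^r)_m}{(q^u;q^r)_m}
\end{equation}
is a polynomial. Then its coefficients are non-negative. More precisely, $P(q)$ is the generating function of a finite set of partitions with parts in $\{u,u+r,\dots,u+(m-1)r\}$, and this set is closed under deleting parts.
\end{theorem}

The choice $r=1$ settles the conjecture.

\begin{corollary}\label{corGK}
Let $0\le k,\ell\le n$. If ${n \brack k}_q/{n \brack \ell}_q$ is a polynomial in $q$, then its coefficients are non-negative.
\end{corollary}

For instance,
\begin{align*}
{15 \brack 6}_q\Big/{15 \brack 3}_q
&=\frac{(1-q^{10})(1-q^{11})(1-q^{12})}{(1-q^4)(1-q^5)(1-q^6)}\\
&=1+q^4+q^5+q^6+q^8+q^9+q^{10}+q^{12}+q^{13}+q^{14}+q^{18}.
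\end{align*}
The factors cannot be divided in pairs here, since $12$ is the only exponent in the numerator which is a multiple of $4$ or of $6$. It also matters that the two progressions in \eqref{quot} have the same difference, as one sees from
\[
\frac{(1-q)(1-q^6)}{(1-q^2)(1-q^3)}=1-q+q^2.
\]

We deduce Theorem \ref{main} from a statement in additive combinatorics. By a \emph{semigroup} we mean a subset of $\N_0$ which contains $0$ and is closed under addition.

\begin{theorem}\label{semi}
Let $D$ and $W$ be finite arithmetic progressions of positive integers, with the same length and the same difference. Suppose that
\begin{equation}\label{div}
|W\cap d\Z|\ge|D\cap d\Z|\qquad\text{for all }d\ge1.
\end{equation}
Then $|W\cap S|\ge|D\cap S|$ for every semigroup $S$.
\end{theorem}

The proof is built around a move which resembles the injections of \cite{Butler} and \cite[Section 6]{DK}. There, a portion of one partition is shifted and exchanged with a portion of another, so that the total weight of the pair is preserved. Our move acts on a pair of sets of residue classes, and it is a transformation of Dyson \cite{Dyson}. Each exchange trades classes in which $W\cap S$ has too few elements for equally many classes in which it has a surplus. When no exchange is possible, the remaining deficit lies in a subgroup, and \eqref{div} accounts for it.

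The passage from Theorem \ref{semi} to Theorem \ref{main} uses regular sequences. These are a known source of positivity for such quotients, see Billey and Swanson \cite{BS}, and the existence criterion that we use goes back to Kouchnirenko's work on singularities \cite{Kou}. In that setting we obtain the following.

\begin{corollary}\label{corsing}
Let $d_1<\dots<d_m$ be positive integers in arithmetic progression, and let $M\ge 2d_m$ be an integer. Give $x_i$ the degree $d_i$. Then $\C[x_1,\dots,x_m]$ contains a homogeneous polynomial of degree $M$ with an isolated critical point at the origin if and only if
\[
\prod_{i=1}^m\frac{1-q^{M-d_i}}{1-q^{d_i}}
\]
is a polynomial.
\end{corollary}

For arbitrary weights this equivalence fails, by an example of Ivlev \cite[Section 12]{AGV}.

Section \ref{sec:basic} derives Theorem \ref{main} and the two corollaries from Theorem \ref{semi}. In Section \ref{sec:classes} we choose a modulus and compare $W\cap S$ with $D\cap S$ in each residue class. Section \ref{sec:exchange} introduces the exchange and completes the proof of Theorem \ref{semi}. Finally, Section \ref{sec:stanton} explains what the method does and does not give for Stanton's conjecture.

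\section{Basic properties and connection to complete intersections}\label{sec:basic}

Let $d_1,\dots,d_m$ and $w_1,\dots,w_m$ be positive integers, with repetitions allowed, and put
\[
Q(q)=\prod_{j=1}^m\frac{1-q^{w_j}}{1-q^{d_j}}.
\]
A primitive $d$th root of unity is a zero of $1-q^j$ exactly when $d\mid j$, and it is then a simple zero. Hence $Q(q)$ is a polynomial if and only if
\begin{equation}\label{cyc}
\#\{j: d\mid w_j\}\ge\#\{j: d\mid d_j\}\qquad\text{for all }d\ge1.
\end{equation}

A stronger counting condition gives positivity. We use angle brackets for the semigroup generated by a set of integers. The next proposition is a standard variant of Kouchnirenko's criterion, and we include its proof for completeness.

\begin{proposition}\label{regular}
Suppose that
\begin{equation}\label{hall}
\#\{j: w_j\in\langle d_i:i\in I\rangle\}\ge|I|\qquad\text{for all }I\subseteq\{1,\dots,m\}.
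\end{equation}
Grade $R=\C[x_1,\dots,x_m]$ by $\deg x_i=d_i$. Then there are homogeneous polynomials $f_j$ of degree $w_j$ such that $R/(f_1,\dots,f_m)$ is finite-dimensional and has Hilbert series $Q(q)$.
\end{proposition}

\begin{proof}
Let $V=R_{w_1}\times\dots\times R_{w_m}$. For non-empty $I$, let $T_I\subset\C^m$ be the set of points whose non-zero coordinates are exactly those indexed by $I$, and put
\[
Z_I=\{(f,x)\in V\times T_I: f_1(x)=\dots=f_m(x)=0\}.
\]
Evaluation at $x\in T_I$ is a non-zero linear form on $R_{w_j}$ precisely when $w_j\in\langle d_i:i\in I\rangle$. By \eqref{hall}, $Z_I$ is therefore a vector bundle over $T_I$ of rank at most $\dim V-|I|$. Thus $\dim Z_I\le\dim V$.

Every non-empty fibre of the projection $Z_I\to V$ has positive dimension, because it is stable under $x_i\mapsto\lambda^{d_i}x_i$ for $\lambda\in\C^*$. So the image of $Z_I$ lies in a proper closed subvariety of $V$. Choose $f$ outside these finitely many subvarieties.

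The origin is then the only common zero of $f_1,\dots,f_m$, so these polynomials form a homogeneous system of parameters. As $R$ is Cohen--Macaulay, they form a regular sequence \cite[Section 2.1]{BH}. The Hilbert series of $R$ is $\prod_j(1-q^{d_j})^{-1}$, and factoring out each $f_j$ in turn multiplies it by $1-q^{w_j}$.
\end{proof}

We now take Theorem \ref{semi} for granted and derive the other results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D=\{d_1,\dots,d_m\}$ and $W=\{w_1,\dots,w_m\}$ be the sets of exponents in the denominator and the numerator of \eqref{quot}. By \eqref{cyc}, they satisfy \eqref{div}. Theorem \ref{semi} with $S=\langle d_i:i\in I\rangle$ gives \eqref{hall}, so $P(q)$ is the Hilbert series of an algebra $R/(f_1,\dots,f_m)$.

Fix a monomial order. The monomials outside the initial ideal of $(f_1,\dots,f_m)$ form a basis of this algebra, and every divisor of a basis monomial is again a basis monomial. It remains to read $\prod_i x_i^{c_i}$ as the partition in which $d_i$ occurs $c_i$ times.
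\end{proof}

\begin{proof}[Proof of Corollary \ref{corGK}]
By symmetry we may suppose that $k,\ell\le n/2$. A comparison of degrees gives $\ell\le k$, and the case $\ell=k$ is trivial. For $\ell<k$ the quotient equals $(q^{n-k+1};q)_{k-\ell}/(q^{\ell+1};q)_{k-\ell}$, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsing}]
Put $w_j=M-d_j$. Kouchnirenko's criterion states that a polynomial of the required kind exists if and only if \eqref{hall} holds, see \cite[Section 2]{HK}. Condition \eqref{hall} implies \eqref{cyc}, by taking $I=\{i:d\mid d_i\}$. The converse follows from Theorem \ref{semi}, since the $w_j$ form a progression with the same difference as the $d_j$.
\end{proof}

\section{Counting in residue classes}\label{sec:classes}

In this section and the next, $D$, $W$ and $S$ are as in Theorem \ref{semi}. The two progressions have length $m$ and difference $r$.

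\subsection{Normalization}
Deleting $D\cap W$ from both sets affects neither the hypothesis nor the conclusion, and it leaves two progressions of equal length. So we may suppose that $D$ and $W$ are disjoint and non-empty.

Next, $e=\gcd(\min D,r)$ divides every element of $D$, and hence every element of $W$ by \eqref{div}. We divide $D$, $W$ and $r$ by $e$, and replace $S$ by $\{s\in\N_0:es\in S\}$. After this, every element of $D$ is coprime to $r$.

Put
\[
k=\max D,\qquad z=\max W,\qquad J=D\cap S.
\]
By \eqref{div}, $W$ contains a multiple of $k$, which cannot be $k$ itself. Any two elements of $W$ differ by at most $r(m-1)<k$. Therefore $z\ge2k$ and $\min W>k$. Moreover,
\begin{equation}\label{dich}
\text{either }2k\in W,\qquad\text{or else }z\ge3k\text{ and }\min W>2k.
\end{equation}

\subsection{The choice of a modulus}
Each element of $J$ has a multiple in $W$, and this multiple belongs to $S$. If no two elements of $J$ have a common multiple in $W$, then $|W\cap S|\ge|J|$ and we are done. We may thus assume that one of the following cases occurs.

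\begin{itemize}
\item[Case 1.] Some $a\in J$ satisfies $a\le m$. We put $g=a$.
\item[Case 2.] All elements of $J$ exceed $m$, and two of them, $a<b$, have a common multiple $L\in W$. We put $g=\gcd(a,b)$.
\end{itemize}

In both cases $g$ divides $a$ and is coprime to $r$. In Case 2 it follows that $rg$ divides $b-a$, so that $g<m<a$. Hence we can always write
\[
m=\mu g+\nu,\qquad \mu\ge1,\quad 0\le\nu<g.
\]

For $\rho\in\Z/g\Z$, let $D_\rho$, $W_\rho$ and $J_\rho$ be the sets of elements of $D$, $W$ and $J$ in the class $\rho$. Define the \emph{depth} of $i\in D$ and of $w\in W$ by
\[
\delta(i)=\frac{k-i}{r},\qquad\delta(w)=\frac{z-w}{r}.
\]
In each of $D$ and $W$, the depths run through $0,\dots,m-1$. Within $D_\rho$ or $W_\rho$ they form a progression with difference $g$, starting below $g$. Such a set has $\mu+1$ elements if its least depth is smaller than $\nu$, and we then call it \emph{long}. Otherwise it has $\mu$ elements.

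We compare the two quantities
\[
\eps(\rho)=|W_\rho|-|D_\rho|\in\{-1,0,1\},\qquad
\sigma(\rho)=|W_\rho\cap S|-|J_\rho|.
\]
Theorem \ref{semi} asserts that $\sum_\rho\sigma(\rho)\ge0$. We call the class $\rho$
\[
\text{\emph{deficient} if }\sigma(\rho)<0,\qquad
\text{\emph{rich} if }\sigma(\rho)\ge1+\max\{\eps(\rho),0\}.
\]

\subsection{Elements missing from the semigroup}
In Case 2 we have $L\le z$ and $\delta(b)\le\delta(a)-g\le m-1-g$. Hence, for all $w\in W$ and $i\in D$,
\begin{equation}\label{depth}
(L-w)+(i-b)\le r\bigl(\delta(w)-\delta(i)+m-1-g\bigr).
\end{equation}
The next lemma gives bounds in the opposite direction when $w\notin S$.

\begin{lemma}\label{gaps}
In Case 2, let $w\in W\setminus S$ and $i\in J$.
\begin{enumerate}
\item[(a)] If $w\equiv i\pmod g$, then $\delta(w)-\delta(i)>g+a-m$.
\item[(b)] If $c$ and $c+rg$ belong to $J$ and $w\equiv i+c\pmod g$, then
\[
\kappa=(L-w)+(i-b)+(c-a)
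\]
is a multiple of $rg$, and $\kappa\ge ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need two facts about $\langle a,b\rangle$. The first is the classical symmetry of this semigroup:
\begin{equation}\label{sym}
x\in g\Z\setminus\langle a,b\rangle\quad\Longrightarrow\quad L-a-b-x\in\langle a,b\rangle.
\end{equation}
To see it, write $x=sa+s'b$ with $0\le s<b/g$. Then $s'<0$, and
\[
L-a-b-x=(L/a-1-s)\,a+(-s'-1)\,b,
\]
where $L/a\ge b/g$.

The second fact is that a positive element of $\langle a,b\rangle$ which is divisible by $r$ is at least $ra$. Indeed, $a\equiv b\pmod r$ and $\gcd(a,r)=1$, so its number of summands is divisible by $r$.

For (a), we have $w-i\notin\langle a,b\rangle$. By \eqref{sym},
\[
(L-w)+(i-b)\in a+\langle a,b\rangle.
\]
This number is divisible by $r$, so it is at least $ra$. Now use \eqref{depth}.

For (b), neither $w-i-c$ nor $w-i-c-rg$ belongs to $\langle a,b\rangle$. By \eqref{sym}, both $\kappa$ and $\kappa+rg$ do. They are divisible by $r$ and by $g$, hence by $rg$. Since $0<rg<ra$, the second fact rules out $\kappa=0$. It then gives $\kappa\ge ra$.
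\end{proof}

\subsection{Deficient classes and rich classes}
We first consider the classes which meet $J$.

\begin{lemma}\label{first}
If $J_\rho\ne\emptyset$, then $\sigma(\rho)\ge\eps(\rho)$. If $\rho$ is deficient, then $\sigma(\rho)=-1$, and $D_\rho$ is long and contained in $J$.
\end{lemma}

\begin{proof}
A deficient class meets $J$, so we assume throughout that $J_\rho\neq\emptyset$. Put $i=\min J_\rho$ and $t=|J_\rho|$.

If $W_\rho\subseteq S$, then $\sigma(\rho)=|W_\rho|-t\ge\eps(\rho)$. This is negative only when $|W_\rho|=\mu$ and $t=\mu+1$, so both assertions hold. In Case 1 we always have $W_\rho\subseteq S$, since every $w\in W_\rho$ exceeds $i$ and is congruent to it modulo $a$.

Suppose now that we are in Case 2, and that $w$ is the largest element of $W_\rho\setminus S$. Let $j$ be the number of elements of $W_\rho$ larger than $w$, so that $\sigma(\rho)\ge j-t$. Write $\delta_D$ and $\delta_W$ for the least depths in $D_\rho$ and $W_\rho$. Then
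\[
\delta(w)=\delta_W+jg,\qquad\delta(i)\ge\delta_D+(t-1)g.
\]
Lemma \ref{gaps}(a) gives $\delta(w)-\delta(i)>g$, whence
\[
\sigma(\rho)\ge j-t>\frac{\delta_D-\delta_W}{g}>-1.
\]
So $\sigma(\rho)\ge0$. If $\eps(\rho)=1$, then $\delta_W<\nu\le\delta_D$, and the same inequality gives $\sigma(\rho)\ge1$.
\end{proof}

Thus a deficient class contributes many elements to $J$. Adding them to other elements of $J$ produces a surplus elsewhere.

\begin{lemma}\label{second}
Let $\tau$ be deficient, and let $\rho$ be a class which meets $J$ and is not rich. If $\rho+\tau$ does not meet $J$, then $\rho+\tau$ is rich.
\end{lemma}

\begin{proof}
Put $i=\min J_\rho$ and $c=\min D_\tau$. By Lemma \ref{first},
\[
c,\ c+rg,\ \dots,\ c+\mu rg\in J.
\]
We shall prove that $S$ contains every $w\in W_{\rho+\tau}$ with
\begin{equation}\label{top}
\delta(w)\le g+\nu-1.
\end{equation}
There is at least one such $w$, and there are two when $W_{\rho+\tau}$ is long. Since $J_{\rho+\tau}$ is empty, this will show that $\rho+\tau$ is rich.

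\emph{Suppose first that $a\le(\mu+1)g$.} This includes Case 1. As $r$ is coprime to $a$, there is an integer $y$ with $0\le y<a/g$ such that $c'=c+yrg$ satisfies
\[
w\equiv i+c'\pmod a.
\]
We have $c'\in J$ because $y\le\mu$. So it suffices to show that $w\ge i+c'$.

This is clear if $\min W>2k$. Otherwise $2k\in W$ by \eqref{dich}, so $w\equiv2k\equiv i+c'\pmod r$. It follows that $w\equiv i+c'\pmod{ra}$. Using $c+\mu rg\le k$, we find
\[
w\ge z-r(m-1)>2k-r(\mu+1)g\ge i+c-rg\ge i+c'-ra.
\]
The congruence now gives $w\ge i+c'$.

\emph{Suppose next that $a\ge(\mu+2)g$.} We are then in Case 2. Assume that $w\notin S$, and let $\kappa$ be as in Lemma \ref{gaps}(b). Since $\delta(c)\ge\mu g$ and $\delta(a)\le m-1$, we have $c-a\le r(\nu-1)$. Together with \eqref{depth} and \eqref{top}, this yields
\[
(\mu+2)g\le a\le\frac{\kappa}{r}\le\mu g+3\nu-3-\delta(i).
\]
Both $a$ and $\kappa/r$ are multiples of $g$, and $\nu<g$. Therefore
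\begin{equation}\label{narrow}
\frac{\kappa}{r}=a=(\mu+2)g\qquad\text{and}\qquad\delta(i)<\nu.
\end{equation}
In particular $D_\rho$ is long and $i$ is its largest element. So $J_\rho=\{i\}$ and $\eps(\rho)\le0$. We reach a contradiction in each of the two remaining cases.

\begin{itemize}
\item Let $\mu\ge2$. By Lemma \ref{gaps}(a), every element of $W_\rho\setminus S$ has depth greater than $g+a-m=3g-\nu>2g$. The two largest elements of $W_\rho$ thus lie in $S$. Then $\sigma(\rho)\ge1$ and $\rho$ is rich, contrary to the hypothesis.

\item Let $\mu=1$. Then $a=3g$ and $m<2g$, which forces $b=a+rg$. Thus $\kappa=ra=3(b-a)$ by \eqref{narrow}, and
\[
w=i+c+2a+(L-4b).
\]
The number $L$ is a multiple of $ab/g=3b$. Since $w\notin S$, we must have $L=3b$. Hence $w=i+c+a-rg$, and \eqref{top} gives
\[
z<w+2rg=i+c+b\le3k.
\]
By \eqref{dich}, $2k\in W$. So $r$ divides $L-2k=3b-2k$, which is congruent to $b$ modulo $r$. This forces $r=1$. But now $L=12g$ and $k\le a+m-1<5g$, so that $L-2k>2g>m$. This is impossible for two elements of $W$.\qedhere
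\end{itemize}
\end{proof}

\section{The exchange proof of Theorem \ref{semi}}\label{sec:exchange}

Lemma \ref{second} produces rich classes, but different deficient classes may produce the same one. The exchange takes care of this overlap.

Let $A$ and $Y$ be subsets of $\Z/g\Z$ which both contain $0$. For $e\in A$, define
\[
\mathcal{E}_e(A,Y)=(A',Y'):=\bigl(A\cup(Y+e),\ Y\cap(A-e)\bigr).
\]
In words, we shift $Y$ by $e$, hand over to $A$ the portion which falls outside $A$, and shift the rest back. This is Dyson's transformation \cite{Dyson}, and it resembles the map $\mathcal{A}$ of \cite{DK}. It has three properties:
\begin{enumerate}
\item[(i)] $A\subseteq A'$ and $0\in Y'\subseteq Y$,
\item[(ii)] $|A'\setminus A|=|Y\setminus Y'|$,
\item[(iii)] $A'+Y'\subseteq A+Y$.
\end{enumerate}
Property (i) is clear, and (ii) holds because $y\mapsto y+e$ maps $Y\setminus Y'$ bijectively onto $A'\setminus A$. For (iii), note that if $y\in Y$ and $y'\in Y'$, then $(y+e)+y'=(y'+e)+y$ with $y'+e\in A$.

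Repeating the exchange has the following familiar consequence.

\begin{proposition}\label{iterate}
Let $A,Y\subseteq\Z/g\Z$ both contain $0$. Then there are a subgroup $H$ and a set $A^*$ such that
\[
A\cup H\subseteq A^*\subseteq A+Y\qquad\text{and}\qquad|A^*\setminus A|\ge|Y\setminus H|.
\]
\end{proposition}

\begin{proof}
We use induction on $|Y|$. If $A+Y=A$, then $A$ contains the subgroup $H$ generated by $Y$, and we take $A^*=A$.

Otherwise choose $e\in A$ with $Y+e\not\subseteq A$, and let $(A',Y')=\mathcal{E}_e(A,Y)$. Then $|Y'|<|Y|$, so the induction hypothesis supplies $H$ and $A^*$ for the pair $(A',Y')$. The required inclusions follow from (i) and (iii). By (ii),
\[
|A^*\setminus A|=|A^*\setminus A'|+|A'\setminus A|\ge|Y'\setminus H|+|Y\setminus Y'|\ge|Y\setminus H|.\qedhere
\]
\end{proof}

We shall apply this to the pair
\begin{equation}\label{pair}
\begin{aligned}
A&=\{0\}\cup\{\rho: J_\rho\ne\emptyset\text{ and $\rho$ is not rich}\},\\
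Y&=\{0\}\cup\{\rho:\text{$\rho$ is deficient}\}.
\end{aligned}
\end{equation}
A small case shows how it works.

\begin{example*}
The quotient ${19 \brack 8}_q/{19 \brack 1}_q$ has $D=\{2,\dots,8\}$ and $W=\{12,\dots,18\}$. Take $S=\langle3,4\rangle$, so that $J=\{3,4,6,7,8\}$, and choose $a=g=4$. The four classes are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\rho&D_\rho&J_\rho&W_\rho&\eps(\rho)&\sigma(\rho)\\ \hline
0&4,8&4,8&12,16&0&0\\
1&5&\emptyset&13,17&1&2\\
2&2,6&6&14,18&0&1\\
3&3,7&3,7&15&-1&-1
\end{array}
\]
Here $A=Y=\{0,3\}$ and $\mathcal{E}_3(A,Y)=(\{0,2,3\},\{0\})$. The deficient class $3$ has been traded for the rich class $2$, and the process stops with $H=\{0\}$.
\end{example*}

\begin{proof}[Proof of Theorem \ref{semi}]
Define $A$ and $Y$ by \eqref{pair}. Then $Y\subseteq A$. Every class in $A$ meets $J$, since the class $0$ contains $a$.

We claim that every class in $(A+Y)\setminus A$ is rich. Write it as $\rho+\tau$ with $\rho\in A$ and $\tau\in Y$. Neither summand is $0$, as the sum is not in $A$. If $\rho+\tau$ meets $J$, it is rich by the definition of $A$. If not, it is rich by Lemma \ref{second}.

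Now take $H$ and $A^*$ from Proposition \ref{iterate}, and write $\chi_X$ for the indicator function of a set $X$. We check that every class $\rho$ satisfies
\begin{equation}\label{pointwise}
\sigma(\rho)\ge\chi_H(\rho)\,\eps(\rho)+\chi_{A^*\setminus A}(\rho)-\chi_{Y\setminus H}(\rho).
\end{equation}
\begin{itemize}
\item If $\rho\in A^*\setminus A$, then $\rho$ is rich by the claim, which gives \eqref{pointwise}.
\item If $\rho\in A\cap H$, then $\sigma(\rho)\ge\eps(\rho)$ by Lemma \ref{first}.
\item If $\rho\in A\setminus H$, then $\sigma(\rho)\ge-1$ by Lemma \ref{first}, and $\sigma(\rho)\ge0$ unless $\rho\in Y$.
\item If $\rho\notin A^*$, then the right-hand side of \eqref{pointwise} is $0$, and $\rho$ is not deficient.
\end{itemize}

Write $H=d\Z/g\Z$ with $d\mid g$. Summing \eqref{pointwise} over all classes, we obtain
\begin{align*}
|W\cap S|-|D\cap S|
&\ge\sum_{\rho\in H}\eps(\rho)+|A^*\setminus A|-|Y\setminus H|\\
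&\ge|W\cap d\Z|-|D\cap d\Z|.
\end{align*}
The last expression is non-negative by \eqref{div}.
\end{proof}

\section{Stanton's conjecture}\label{sec:stanton}

For a sequence $\mathbf a=(a_1,\dots,a_n)$ of non-negative integers and a positive integer $h$, put
\[
P_{\mathbf a,h}(q)=\prod_{i=1}^n\left(\frac{1-q^{h+i}}{1-q^i}\right)^{a_i}.
\]

\begin{conjecture}[Stanton \cite{Stanton}, see also \cite{GK}]\label{conjS}
Suppose that $a_i=a_{n+1-i}$ for all $i$. If $P_{\mathbf a,h}(q)$ is a polynomial, then its coefficients are non-negative.
\end{conjecture}

We do not prove this conjecture in general, but our results give two families of cases.

\begin{proposition}
Suppose that $P_{\mathbf a,h}(q)$ is a polynomial. Its coefficients are non-negative under either of the following assumptions.
\begin{enumerate}
\item[(a)] The sequence $\mathbf a$ is constant on an arithmetic progression and vanishes elsewhere.
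\item[(b)] We have $h\ge n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), either $P_{\mathbf a,h}=1$, or it is a positive power of a quotient \eqref{quot}. That quotient has no poles, so Theorem \ref{main} applies.

For (b) we verify \eqref{hall}. Take a non-empty collection of exponents from the denominator. Let $S$ be the semigroup they generate, let $e$ be their greatest common divisor, and let $d$ be one of them. Every class in $e\Z/d\Z$ is a sum of fewer than $d$ of these exponents, with repetitions allowed, since the partial sums of a shortest representation are distinct modulo $d$. Hence $S$ contains all multiples of $e$ which are at least $n^2$. In particular, it contains every exponent in the numerator which is divisible by $e$. Now \eqref{hall} follows from \eqref{cyc}, and Proposition \ref{regular} applies.
\end{proof}

\begin{remark*}
Condition \eqref{hall} can fail under the hypotheses of Conjecture \ref{conjS}. Ivlev's weights $1,24,33,58$, with degree $265$, give the quotient
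\[
\frac{(1-q^{264})(1-q^{241})(1-q^{232})(1-q^{207})}{(1-q)(1-q^{24})(1-q^{33})(1-q^{58})},
\]
which is a polynomial by \eqref{cyc}. By telescoping, it equals $P_{\mathbf a,1}(q)$ for the symmetric sequence
\[
a_i=\#\{d\in\{1,24,33,58\}: d\le i\le264-d\},\qquad1\le i\le263.
\]
However, $\langle24,33\rangle$ contains only one of the exponents $264,241,232,207$. A proof of the full conjecture will therefore need a source of positivity beyond Proposition \ref{regular}.
\end{remark*}

\begin{remark*}
The set of partitions in Theorem \ref{main} comes from a generic regular sequence, so it is not explicit. It would be interesting to describe such a set directly, already for the quotients ${n \brack k}_q/{n \brack \ell}_q$.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Andrews}
G. E. Andrews, \emph{The Friedman--Joichi--Stanton monotonicity conjecture at primes}, in Unusual Applications of Number Theory, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 64}, Amer. Math. Soc., Providence, RI, 2004, 9--15.

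\bibitem{AGV}
V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. I}, Birkh\"auser, Boston, 1985.

\bibitem{BS}
S. C. Billey, J. P. Swanson, \emph{Cyclotomic generating functions}, Electron. J. Combin. {\bf 31} (2024), no. 4.

\bibitem{BH}
W. Bruns, J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge Univ. Press, Cambridge, 1993.

\bibitem{Butler}
L. M. Butler, \emph{The $q$-log-concavity of $q$-binomial coefficients}, J. Combin. Theory Ser. A {\bf 54} (1990), 54--63.

\bibitem{DK}
J. Dousse, B. Kim, \emph{An overpartition analogue of $q$-binomial coefficients, II: combinatorial proofs and $(q,t)$-log concavity}, arXiv:1701.07915.

\bibitem{Dyson}
F. J. Dyson, \emph{A theorem on the densities of sets of integers}, J. London Math. Soc. {\bf 20} (1945), 8--14.

\bibitem{GK}
M. Gatzweiler, C. Krattenthaler, \emph{A positivity conjecture for a quotient of $q$-binomial coefficients}, preprint, 2025.

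\bibitem{Haiman}
M. Haiman, \emph{Conjectures on the quotient ring by diagonal invariants}, J. Algebraic Combin. {\bf 3} (1994), 17--76.

\bibitem{HK}
C. Hertling, R. Kurbel, \emph{On the classification of quasihomogeneous singularities}, J. Singul. {\bf 4} (2012), 131--153.

\bibitem{Kou}
A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{MY}
M. Mirzavaziri, D. Yaqubi, \emph{Graph binomial coefficients and a positivity conjecture of Guo and Krattenthaler}, arXiv:2610.19249.

\bibitem{Stanton}
D. Stanton, \emph{Fake Gaussian sequences}, unpublished manuscript.

\end{thebibliography}
\end{document}
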